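\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{On Algebraically Integrable Differential Operators\\ with One Pole and Large Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Etingof and Rains conjectured that an algebraically integrable operator with one pole, whose indices are far enough apart, is cyclically symmetric. We prove this for third order operators on elliptic curves and their degenerations, and for rational operators of every prime order. Under additional conditions on the gaps, we also treat elliptic operators of higher order and rational operators of composite order.
\end{abstract}

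\section{Introduction}

This paper concerns operators
\[
L=\partial^n+a_2(z)\partial^{n-2}+\cdots+a_n(z)
\]
which commute with an operator of order coprime to $n$. They are called algebraically integrable, and their theory goes back to \cite{BC,Kr}. We assume that the coefficients are elliptic functions, possibly degenerate, with a single pole at $z=0$. The indices of $L$ at the pole are then integers, and the differences of consecutive indices are called the gaps.

For $n=2$ one gets the Lam\'e operators. For $n=3$, Etingof and Rains \cite{ER} found many more examples, some of them on isolated elliptic curves, but in all of these one gap is at most $13$. They conjectured that, for each $n$, only operators invariant under $z\mapsto e^{2\pi i/n}z$ survive when all gaps are large. This is \cite[Conjecture 2.9]{ER}, and its rational version is \cite[Conjecture 2.11]{ER}. They point out that the problem is open already for $n=3$.

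The known results for $n=3$ are as follows. Halphen's equation was studied by Unterkofler \cite{U}; see also \cite{MZ}. In \cite[Section 3.2]{ER} the operators are found by computer when the smaller gap is at most $22$, and \cite[Proposition 3.8]{ER} gives two necessary conditions for gaps congruent to $1$ modulo $3$. We know of no later progress on these two conjectures. (The work \cite{CS} addresses a different conjecture of \cite{ER}, on operators with several poles.)

We prove the conjecture for $n=3$, and its rational version for every prime $n$, with no restriction on the relative size of the gaps. For elliptic operators of prime order $n\ge5$ we prove it when the gaps are not too unbalanced. We also obtain a result for composite $n$ which covers equal gaps. The conjectures for general $n$ remain open.

As in \cite{DG,GUW} and \cite[Proposition 3.8]{ER}, we expand the obstruction to the absence of logarithms at large values of the spectral parameter. Our main observation is that, as the gap grows, this expansion converges to the exponential of a series of period integrals. The limit resembles the Voros symbols of exact WKB analysis \cite{Iw}, but we do not use that theory.

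Section 2 contains the statements and the computation of the limit. Operators of prime order are treated in Section 3, except for the third order elliptic case, which occupies Section 4. Section 5 is about composite orders.

\section{The general theory of operators with large gaps}

\subsection{Operators with one pole}

For $g_2,g_3\in\mathbb C$ let
\[
\wp(z)=\sum_{k\ge0}\wp_kz^{k-2}=z^{-2}+\frac{g_2}{20}z^2+\frac{g_3}{28}z^4+\cdots
\]
be the Weierstrass function. Here $\wp_k$ is a polynomial of weight $k$ in $g_2,g_3$, which have weights $4,6$. The \emph{elliptic or nodal case} is the one where $(g_2,g_3)\neq(0,0)$ and $a_l$ is a linear combination of $1,\wp,\dots,\wp^{(l-2)}$. The \emph{rational case} is the one where $a_l$ is a polynomial in $z^{-1}$ of degree at most $l$.

Write $a_l(z)=\sum_{k\ge0}a_{l,k}z^{k-l}$ and $\theta=z\partial$. Then
\begin{equation}\label{exp}
z^nL=P(\theta)+\sum_{k\ge1}z^kP_k(\theta),\qquad
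P_k(\theta)=\sum_{l=2}^na_{l,k}\,\theta(\theta-1)\cdots(\theta-n+l+1),
\end{equation}
where $P$ is monic of degree $n$. The roots of $P$ are the indices. The operator is \emph{cyclically symmetric} if $P_k=0$ whenever $n\nmid k$. Rescaling $z$ multiplies $P_k$ by $\rho^k$ for some $\rho\neq0$, and adding a constant to $L$ changes only $a_{n,n}$.

We call $L$ \emph{monodromy free} if its indices are integers which are distinct modulo $n$, and $L\psi=\lambda\psi$ has $n$ independent solutions in $\mathbb C((z))$ for every $\lambda$. An algebraically integrable operator with one pole has the form above and is monodromy free \cite[Theorems 2.1, 2.5, Corollary 2.4, Remark 2.6]{ER}. We order the indices as $m_0<\dots<m_{n-1}$ and put
\[
q_i=m_i-m_{i-1},\qquad I_i=[m_{i-1},m_i],\qquad M=m_{n-1}-m_0,\qquad \omega=e^{2\pi\sqrt{-1}/n}.
\]

\subsection{The results}

\begin{thm}\label{T3}
There exists $N$ with the following property. Let $g_2,g_3$ be arbitrary, and let
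\begin{equation}\label{third}
L=\partial^3+(a\wp+c)\partial+b\wp'+e\wp
\end{equation}
be algebraically integrable with both gaps at least $N$. Then $e=c=g_2=0$.
\end{thm}

Up to an additive constant, \eqref{third} is the general third order operator with one pole. So this is \cite[Conjecture 2.9]{ER} for $n=3$.

\begin{thm}\label{Trat}
For every prime $n$ there exists $N$ such that, in the rational case, every algebraically integrable operator of order $n$ with all gaps at least $N$ is cyclically symmetric.
\end{thm}

\begin{thm}\label{Tell}
For every prime $n\ge5$ there exists $N$ such that, in the elliptic or nodal case, no algebraically integrable operator of order $n$ satisfies
\begin{equation}\label{bal}
\prod_{l\ne i}|m_i-m_l|\ge NM^{n-2}\qquad\text{for all } i.
\end{equation}
\end{thm}

Condition \eqref{bal} implies that all gaps are at least $N$. It holds, for example, if all gaps lie in $[Q,Q^{1+1/n}]$ and $Q$ is large.

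\begin{thm}\label{Tcomp}
For every $n$ and $C\geq 1$ there exists $N$ with the following property. Let $L$ be algebraically integrable of order $n$, with gaps which are congruent to each other modulo $n$ and lie in $[Q,CQ]$ for some $Q\ge N$. In the rational case, $L$ is cyclically symmetric. In the elliptic or nodal case, $n\in\{2,3,4,6\}$.
\end{thm}

All four theorems are proved by contradiction. Thus we consider sequences of monodromy free operators of a fixed order whose gaps tend to infinity. We omit the sequence index and pass to subsequences freely. In particular, the residues of the indices modulo $n$ are constant, and any countable collection of bounded quantities converges. Constants in $O(\cdot)$ and $\asymp$ may depend on the coefficient of \eqref{exp} under consideration, but not on the member of the sequence.

\subsection{The obstruction attached to a gap}

Fix one of the intervals, $I=I_i=[m,m']$, and let $q=m'-m$. Let $\varepsilon$ be the sign of $P$ inside $I$, and let $y=\max_I|P|^{1/n}$. The function
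\[
g(w)=n^{-w}\prod_{m_l\ge m'}\Gamma\Big(\frac{m_l-w}n\Big)\prod_{m_l\le m}\Gamma\Big(1+\frac{w-m_l}n\Big)^{-1}
\]
is positive on $(m-n,m')$, and $g(w-n)=|P(w)|g(w)$ inside $I$. For $k\ge1$ and a polynomial $Q$, put
\[
c_{k,Q}(j)=-\varepsilon y^{-k}Q(j-k)\frac{g(j-k)}{g(j-n)},\qquad m+k\le j\le m',
\]
and
\[
S(k_1,Q_1;\dots;k_p,Q_p)=\sum c_{k_1,Q_1}(j_1)\cdots c_{k_p,Q_p}(j_p).
\]
The sum is over integers with $j_0=m$, $\;j_l-j_{l-1}-k_l\in n\mathbb Z_{\ge0}$ and $j_p\le m'$.

\begin{lem}\label{obs}
Put $\lambda=\varepsilon(y/s)^n$, and let $Q_k\in\mathbb C[\theta][[s^n]]$. Suppose that $P(\theta)-\lambda z^n+\sum_{k\ge1}z^kQ_k(\theta)$ annihilates, modulo $z^{m'+1}$, a series $\sum_{j\ge m}f_jz^j$ with $f_j\in\mathbb C((s))$ and $f_m\ne0$. Then
\begin{equation}\label{obseq}
\sum_{p\ge1}\ \sum_{k_1+\dots+k_p\equiv q\ (\mathrm{mod}\ n)}s^{k_1+\dots+k_p}S(k_1,Q_{k_1};\dots;k_p,Q_{k_p})=0.
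\end{equation}
\end{lem}

\begin{proof}
For $j<m'$ write $f_j=(y/s)^jg(j)u_j$, with $u_j=0$ for $j<m$, and normalize so that $u_m=1$. For $m<j<m'$, the coefficient of $z^j$ in the equation gives
\begin{equation}\label{rec}
u_j=u_{j-n}+\sum_ks^kc_{k,Q_k}(j)u_{j-k}.
\end{equation}
Since $P(m')=0$, the coefficient of $z^{m'}$ says that the right side of \eqref{rec} vanishes at $j=m'$. Iterate \eqref{rec} to write this right side as a sum over paths from $m$ to $m'$. The result is \eqref{obseq}. There is no term with $p=0$ because $n\nmid q$.
\end{proof}

The lemma applies with $Q_k=P_k$ if $L$ is monodromy free. Indeed, for every $\lambda$ there is a solution $z^m+\cdots$, and its coefficients $f_j$ with $j<m'$ are polynomials in $\lambda$.

\subsection{The limit of the obstruction}

Define the period
\[
\Pi_I(k,Q)=\int_I\varphi_{k,Q}(w)\,dw,\qquad \varphi_{k,Q}=-\frac\varepsilon n\,y^{-k}Q\,|P|^{k/n-1}.
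\]
Let $D(w)=\sum_i\prod_{l\ne i}|w-m_l|$. A sequence of polynomials $Q$ is \emph{moderate} if their degrees are bounded and $|Q|=O(D)$ on $I$. For $\deg Q<n$ put
\[
\|Q\|=\max_i\big|Q(m_i)/P'(m_i)\big|.
\]
By Lagrange interpolation, $|Q|\le\|Q\|D$ on the real line.

\begin{lem}\label{asy}
Fix $k_1,\dots,k_p$, and let $Q_1,\dots,Q_p$ be moderate. Then the periods $\Pi_I(k_l,Q_l)$ are bounded, and as $q\to\infty$,
\[
S(k_1,Q_1;\dots;k_p,Q_p)=\int_{m<w_1<\dots<w_p<m'}\prod_l\varphi_{k_l,Q_l}(w_l)\,dw_l+o(1).
\]
Hence the sum of $S$ over all $p!$ orderings of its arguments is $\prod_l\Pi_I(k_l,Q_l)+o(1)$.
\end{lem}

\begin{proof}
Let $w_0$ be the midpoint of $I$, and let $\delta(w)$ be the distance from $w$ to $\{m,m'\}$. For $w\in I$ we have $|w-m_l|\le2|w_0-m_l|$ and $|w_0-m_l|\ge q/2$. Also $|P(w_0)|\le y^n$. Therefore on $I$
\[
D=O\Big(\frac{y^n}q\Big),\qquad |P|=O\Big(\frac{y^n\delta}q\Big),\qquad \prod_l(1+|w-m_l|)=O\Big(\frac{y^n(1+\delta)}q\Big).
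\]
Since $D\le n|P|/\delta$, we get
\begin{equation}\label{b1}
\varphi_{k,Q}=O\big(q^{-k/n}\delta^{k/n-1}\big).
\end{equation}
This bounds the periods. Next,
\[
\frac{g(j-k)}{g(j-n)}=n^{k-n}\prod_l\frac{\Gamma(x_l+k/n)}{\Gamma(x_l+1)},
\]
where $x_l=(m_l-j)/n$ for $m_l\ge m'$, and $x_l=(j-k-m_l)/n$ for $m_l\le m$. All $x_l$ are nonnegative, so this ratio is $\asymp\prod_l(1+|j-m_l|)^{k/n-1}$. Moreover, $D(j-k)=O\big(\prod_l(1+|j-m_l|)/(1+\delta(j))\big)$. Thus
\begin{equation}\label{b2}
c_{k,Q}(j)=O\big(q^{-k/n}(1+\delta(j))^{k/n-1}\big).
\end{equation}
Fix a small $\eta>0$. By \eqref{b1} and \eqref{b2}, the parts of the sum and of the integral in which some variable has $\delta<\eta q$ are $O(\eta^{1/n})$ for large $q$.

Where $\delta\ge\eta q$, we have $|P|\ge\eta^ny^n$ and $P'/P=O(1/\eta q)$. By Markov's inequality, $Q'=O(y^n/q^2)$ on $I$. So the functions $q\varphi_{k,Q}(m+qx)$ are uniformly bounded and equicontinuous on $[\eta,1-\eta]$. Stirling's formula gives $c_{k,Q}(j)=n\varphi_{k,Q}(j)+o(1/q)$ there. Each $j_l$ runs over one residue class modulo $n$, so what remains of $S$ is a Riemann sum for what remains of the integral. Now let $\eta\to0$.
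\end{proof}

\begin{cor}\label{limit}
Suppose that $\|P_k\|$ is bounded for each $k$, and put $\Pi(s)=\sum_ks^k\lim\Pi_I(k,P_k)$. Then
\begin{equation}\label{sum}
\sum_{j=0}^{n-1}\omega^{-jq}\exp\Pi(\omega^js)=0.
\end{equation}
\end{cor}

\begin{proof}
For $K\equiv q \pmod n$, the coefficient of $s^K$ in \eqref{obseq} tends to the coefficient of $s^K$ in $\exp\Pi(s)$. So all these coefficients vanish, which is \eqref{sum}.
\end{proof}

We will use the classical fact that the exponentials of distinct polynomials without constant term are linearly independent.

\section{Operators of prime order}

\subsection{The periods control the coefficients}

For fixed indices, the periods over $I_1,\dots,I_{n-1}$ determine a polynomial of degree at most $n-2$. This is well known (cf.\ \cite{Va}). We need a bound which is uniform in the indices.

\begin{lem}\label{inv}
For each $k\ge1$ there is $C=C(n,k)$ such that $\|Q\|\le C\max_i|\Pi_{I_i}(k,Q)|$ for all real $m_0<\dots<m_{n-1}$ and all $Q$ of degree at most $n-2$.
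\end{lem}

\begin{proof}
We may assume that $Q$ is real and nonzero. Write
\[
\frac QP=\sum_{i=1}^{n-1}\rho_ie_i,\qquad e_i(w)=\frac{q_i}{(w-m_{i-1})(m_i-w)}.
\]
Then $\|Q\|\le2\max|\rho_i|$. Normalize so that $\max|\rho_i|=\rho_{i_0}=1$, and put $\eta_i=1-\rho_i\ge0$. We must bound $\varpi=\max_i|\Pi_{I_i}(k,Q)|$ from below.

The function $e_i$ is positive inside $I_i$ and negative inside the other intervals. On $(m_0,m_{n-1})$,
\[
\sum_ie_i=\frac{M}{(w-m_0)(m_{n-1}-w)}\ge\frac4M.
\]
Let $d\mu_i=|P|^{k/n}y_i^{-k}dw$ on $I_i$, where $y_i=\max_{I_i}|P|^{1/n}$. The estimates in the proof of Lemma \ref{asy} show that $\mu_i(I_i)\asymp q_i$ and $\int e_i\,d\mu_i=O(1)$. We have
\[
-n\Pi_{I_i}(k,Q)=\int\frac QP\,d\mu_i=\int\sum_je_j\,d\mu_i+\sum_{j\ne i}\eta_j\int|e_j|\,d\mu_i-\eta_i\int e_i\,d\mu_i.
\]
Consequently
\begin{equation}\label{max}
\frac{q_i}M+\sum_{j\ne i}\eta_j\int|e_j|\,d\mu_i=O(\varpi+\eta_i).
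\end{equation}
If $q_i$ is not a largest gap, choose $j$ with $q_j>q_i$ and $|j-i|$ minimal. Every point of $I_i$ is within $nq_i$ of $I_j$, so $|e_j|\ge1/(n(n+1)q_i)$ on $I_i$. Then \eqref{max} gives $\eta_j=O(\varpi+\eta_i)$.

Start from $\eta_{i_0}=0$. In fewer than $n$ steps we reach a largest gap $q_i$, with $\eta_i=O(\varpi)$. For this gap $q_i/M\ge1/n$, so \eqref{max} gives $1=O(\varpi)$.
\end{proof}

\begin{prop}\label{prime}
Let $n$ be prime. Suppose that $\|P_k\|$ is bounded for each $k$, and tends to $0$ for all but finitely many $k$. Then $\|P_k\|\to0$ whenever $n\nmid k$.
\end{prop}

\begin{proof}
For each interval, the series $\Pi$ of Corollary \ref{limit} is a polynomial. By \eqref{sum}, two of the polynomials $\Pi(\omega^js)$ coincide. As $n$ is prime, $\Pi$ is a polynomial in $s^n$. So $\Pi_{I_i}(k,P_k)\to0$ for all $i$ when $n\nmid k$, and Lemma \ref{inv} applies.
\end{proof}

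\begin{proof}[Proof of Theorem \ref{Trat}]
Take a sequence of counterexamples with gaps tending to infinity. In the rational case $P_k=0$ for $k>n$, and $P_n$ is a constant, which we may take to be zero. Rescale $z$ so that $\max_{k<n}\|P_k\|^{1/k}=1$. This contradicts Proposition \ref{prime}.
\end{proof}

\subsection{Elliptic coefficients}

\begin{lem}\label{tail}
Let $n=5$ or $n\ge7$, and put $\mathcal K=\{1,\dots,n-1\}\cup\{6\}$. Consider the elliptic or nodal case, with $M$ large and $a_{n,n}=0$. One can rescale $z$ so that $\max_{k\in\mathcal K}\|P_k\|^{1/k}=1$, and then
\[
\|P_k\|=O\Big(M^{n-2}\big/\min_i|P'(m_i)|\Big)\qquad\text{for } k\notin\mathcal K.
\]
\end{lem}

\begin{proof}
Since $\sum m_i=n(n-1)/2$, we have $m_i=O(M)$ and $a_{l,0}=O(M^l)$. Also $|a_{2,0}|=\frac12\big|\sum m_i^2-\sum i^2\big|\asymp M^2$. As $a_2=a_{2,0}\wp+\mathrm{const}$,
\[
a_{2,4}=a_{2,0}\,g_2/20,\qquad a_{2,6}=a_{2,0}\,g_3/28.
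\]
So $P_4$ and $P_6$ are not both zero, and the rescaling is possible.

After rescaling, Lagrange interpolation gives $a_{l,k}=O(M^{l-1})$ for $k\in\mathcal K$. In particular $g_2,g_3=O(1/M)$. Hence $\wp_k=O(1/M)$ for $k\ge1$, and $\wp_k=O(M^{-2})$ if in addition $k\ne4,6$.

Let $k\notin\mathcal K$. Then $k\ge n$ and $k\ne4,6$. Apart from $a_{n,n}=0$, each $a_{l,k}$ is a fixed linear combination of the products $a_{l,j}\wp_{k-j}$ with $0\le j\le l-2$. Each product is $O(M^{l-2})$. Therefore $P_k(m_i)=O(M^{n-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tell}]
Take counterexamples with $N\to\infty$, and normalize them as in Lemma \ref{tail}. Then $\|P_k\|\to0$ for $k\notin\mathcal K$. No element of $\mathcal K$ is divisible by $n$, so Proposition \ref{prime} contradicts the normalization.
\end{proof}

\section{Third order operators with one pole}

For $n=3$ a new difficulty appears. The parameter $g_3$ does not break the symmetry, so it may be much larger than $e,c,g_2$, and it has to be treated to all orders.

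\subsection{The setup}

Passing to the adjoint of \eqref{third} exchanges the gaps and preserves algebraic integrability and the condition $e=c=g_2=0$ \cite[Section 3.1]{ER}. So we may assume that $q=q_1\ge r=q_2$. We use only the interval $I=I_2$. Thus $r$ now plays the role of the $q$ of Section 2. We have $\varepsilon=-1$, $\;y^3\asymp qr^2$ and $\lambda=-(y/s)^3$.

From now on we use the shifted variable $w=\theta-1$. With $A=a-1$ and $B=b-a/2$, we have $P=w^3+Aw-2B$. Its roots are $-(2q+r)/3$, $(q-r)/3$, $(q+2r)/3$. So
\[
A=-\frac{q^2+qr+r^2}3,\qquad B\le0,\qquad \Delta:=-4A^3-108B^2=\big(qr(q+r)\big)^2.
\]
The terms of \eqref{exp} are
\begin{equation}\label{Pk}
P_k=\wp_k\big(a(w+1)+(k-2)b\big)+e\wp_{k-1}+\delta_{k,2}\,c(w+1).
\end{equation}
On $I$ we have $a(w+1)+(k-2)b=Aw+(k-2)B+O(q^2)$. We replace $e,c,g_2,g_3$ by
\begin{gather*}
\gamma_1=\Pi_I(1,e),\qquad\gamma_2=\Pi_I(2,cw),\qquad\gamma_4=\Pi_I\Big(4,\frac{g_2}{20}(Aw+2B)\Big),\qquad G=\frac{g_3\Delta}{108y^6}.
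\end{gather*}
On $I$ we have $w\ge0$ and $Aw+2B\le0$, and on the middle third of $I$ we have $w\ge q/3$. Hence
\begin{equation}\label{sizes}
|e|\asymp|\gamma_1|\frac{y^3}r,\qquad|c|\asymp|\gamma_2|\frac{y^3}{qr},\qquad|g_2|\asymp|\gamma_4|\frac{y^3}{q^3r},\qquad|g_3|\asymp|G|\frac{y^3}{q^3}.
\end{equation}
We must show that $\gamma=(\gamma_1,\gamma_2,\gamma_4)$ vanishes when $r$ is large.

\subsection{The periods}

Consider the symbol
\[
H(z,p)=p^3+(A\wp+c)p+B\wp'+e\wp,\qquad\Phi(z,w)=z^3H(z,w/z).
\]
Let $X$ be $e$, $c$ or $g_2$, of weight $k=1$, $2$ or $4$ respectively. Let $\Phi_0$ and $\Phi_X$ be the values of $\Phi$ and $\partial\Phi/\partial X$ at $e=c=g_2=0$. Define a formal series in $s$ by
\begin{equation}\label{Om}
\Omega_X=\int_I\frac{\Phi_X}{z\partial_z(\Phi_0-\lambda z^3)}\,dw,
\end{equation}
where $z=(P/\lambda)^{1/3}(1+O(\lambda^{-2}))$ is the root of $\Phi_0=\lambda z^3$, and $(P/\lambda)^{1/3}=|P|^{1/3}s/y$. The lowest term of $X\Omega_X$ is $\gamma_ks^k$.

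\begin{lem}\label{per}
We have $X\Omega_X=\gamma_k\pi_k(s)$, where
\[
\pi_k(s)=s^k\,{}_2F_1\Big(\frac k6,\frac k6+\frac12;\frac k3+\frac12;Gs^6\Big).
\]
\end{lem}

\begin{proof}
We allow any real $A,B$ for which $P$ has distinct real roots. Give $w,A,B$ the weights $1,2,3$, and put $\nu=k/3$.

\emph{The shape of the integrand.} Write
\[
\Phi_0=P+\sum_{l\ge1}g_3^lu_l(w)z^{6l},\qquad\Phi_X=z^k\sum_{l\ge0}g_3^lv_l(w)z^{6l}.
\]
The $u_l$ have weight $3$, and $u_1=(Aw+4B)/28$. The $v_l$ have the same weight as $v_0$, which is $1$, $w$ or $(Aw+2B)/20$. Putting $z^3=PY/\lambda$, we get
\[
Y=1+\sum_{l\ge1}(g_3/\lambda^2)^lu_lP^{2l-1}Y^{2l}.
\]
So the integrand of \eqref{Om} is
\begin{equation}\label{int}
-\frac1{3P}\Big(\frac P\lambda\Big)^{\nu}\sum_{l\ge0}\Big(\frac{g_3}{\lambda^2}\Big)^lP^lR_l,
\end{equation}
where $R_l\in\mathbb Q[A,B,w]$ has the weight of $v_0$ plus $3l$. Only $u_1$ and $v_0$ contribute to $R_l$ modulo $P$. For $Y=1+\xi Y^2$, Lagrange inversion gives $Y^{\nu-1}/(1-2\xi Y)=\sum_l\binom{2l+\nu-1}l\xi^l$. Therefore
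\begin{equation}\label{modP}
R_l\equiv\binom{2l+\nu-1}l\,v_0u_1^l\pmod P.
\end{equation}

\emph{The forms $P^{\nu-1+l}R_l\,dw$ have no residue at infinity.} Take $g_3=1$ and $e,c,g_2$ small, so that $\wp$ is elliptic. Fix a large circle $|w|=R$, and let $\lambda$ be very large. Over this circle, the root $z\approx w\lambda^{-1/3}$ of $\Phi=\lambda z^3$ describes a small loop around $0$. On this loop, $p=w/z$ is the root of $H(z,p)=\lambda$ close to $\lambda^{1/3}$.

This root is holomorphic and single valued on the whole elliptic curve outside the disc $|z|<\frac12R|\lambda|^{-1/3}$, because the lower coefficients of $H$ are small there relative to the corresponding powers of $\lambda^{1/3}$. By Cauchy's theorem, $\oint w\,d\log z=\oint p\,dz=0$. Differentiate in $X$ and integrate by parts. This shows that the integral of \eqref{int} over the circle is zero, which proves the claim.

\emph{Reduction.} The forms $d(w^jP^{1/3})$ and $d(w^jP^{2/3})$ have no residue at infinity and have zero integral over $I$. Modulo these, we can reduce $P^{\nu-1+l}R_l\,dw$ to
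\[
(K+K'w)P^{-2/3}dw\quad(k=1,4),\qquad(K'+Kw)P^{-1/3}dw\quad(k=2),
\]
with $K,K'\in\mathbb Q[A,B]$ homogeneous. The residue at infinity is $-K'$, so $K'=0$. By weight, $K$ is a binary form in $A^3,B^2$ of degree $d$, where $d=l$ for $k=1,2$, and $d=l+1$ for $k=4$.

Now let the roots of $P$ be $-2,1-\eta,1+\eta$, with $\eta\to0$. Then $\Delta\sim324\eta^2$. On $I$, with $w=1+\eta v$, we have $P\sim-3\eta^2(1-v^2)$, $\;u_1\to-1/4$, and $v_0$ has a nonzero limit. Comparing the integrals over $I$ gives $K=O(\eta^{2d})$. Since $\Delta$ is a linear form in $A^3,B^2$, it follows that $K$ is a constant multiple of $\Delta^d$.

Thus the ratio of the $l$-th term of \eqref{Om} to the lowest term is a constant times $(g_3\Delta/\lambda^2)^l$. We find the constant from the same limit. By \eqref{modP}, it is
\[
\binom{2l+\nu-1}l\frac1{432^l}\,\frac{\int_{-1}^1(1-v^2)^{\nu-1+l}dv}{\int_{-1}^1(1-v^2)^{\nu-1}dv}
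=\frac1{108^l}\,\frac{(\frac\nu2)_l(\frac{\nu+1}2)_l}{(\nu+\frac12)_l\,l!}.
\]
Finally, $g_3\Delta/(108\lambda^2)=Gs^6$.
\end{proof}

\subsection{Removing the symmetric terms}

Give $\gamma_k$ weight $k$ and $G$ weight $6$.

\begin{prop}\label{poly}
For each $K\equiv r\pmod3$ there is a polynomial $O_K(\gamma,G)$ of weight $K$, depending only on $q$ and $r$, which vanishes if $L$ is monodromy free. As $r\to\infty$ with $q\ge r$, it converges coefficientwise to the coefficient of $s^K$ in $\exp\sum_k\gamma_k\pi_k(s)$.
\end{prop}

\begin{proof}
Put $h=1/r$ and $Z=z/s$, and let $x=h(w-(q-r)/3)$, so that $I$ becomes $[0,1]$. Then $Z\phi(x)=\phi(x-h)Z$. The polynomial $\bar P(x)=P/y^3$ has bounded coefficients. By \eqref{Pk} and \eqref{sizes}, we have $y^{-3}z^3(L-\lambda)=\mathcal D_0+\mathcal D_1$, where
\begin{align*}
\mathcal D_0&=\bar P+Z^3+\sum_{l\ge1}(Gs^6)^lZ^{6l}\beta_l(x),\\
\mathcal D_1&=h\sum_{\mu\ne0,\ l\ge0}\gamma^\mu G^l(sZ)^{\mathrm{wt}(\gamma^\mu G^l)}\delta_{\mu,l}(x).
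\end{align*}
Here $\beta_l$ and $\delta_{\mu,l}$ have degree at most one and bounded coefficients. Moreover, $\delta_{\mu,l}=O(h)$ if the monomial $\gamma^\mu$ has degree $|\mu|\ge2$.

We first construct
\[
U=1+\sum_{l\ge1}(Gs^6)^lU_l(x,Z^3),\qquad W=1+\sum_{l\ge1}(Gs^6)^lW_l(x),
\]
with polynomial $U_l$ and $W_l$, such that $U\mathcal D_0=\bar PW+Z^3$. At order $l$ we must solve $U_l(\bar P+Z^3)+E_l=\bar PW_l$. Here $E_l$ is already known, and is a sum of terms $\phi(x)Z^{3j}$ with $1\le j\le2l$. Modulo left multiples of $\bar P+Z^3$,
\[
\phi(x)Z^{3j}\equiv(-1)^j\phi(x)\bar P(x)\bar P(x-3h)\cdots\bar P(x-3(j-1)h).
\]
The right side is divisible by $\bar P$. So division with remainder gives $U_l$ and $W_l$, and $U_l$ has degree less than $6l$ in $Z$.

Next choose $V=1+\sum_{l\ge1}(Gs^6)^lV_l(x)$ with $V(x)V(x-h)V(x-2h)=W(x)$. This is solved order by order, since the operator $\phi\mapsto\phi(x)+\phi(x-h)+\phi(x-2h)$ on polynomials is $3$ plus a locally nilpotent operator. All coefficients of $U_l,W_l,V_l$ are universal polynomials in $h$ and the coefficients of $\bar P$ and the $\beta_j$.

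The substitution $\sigma\colon Z\mapsto VZ$, $x\mapsto x$ is conjugation by an operator which multiplies each $z^j$ by a unit of $\mathbb C[[s^6]]$. It takes $Z^3$ to $WZ^3$. Hence
\begin{equation}\label{nf}
W^{-1}\sigma\big(U(\mathcal D_0+\mathcal D_1)\big)=\bar P+Z^3+h\sum_{\mu\ne0,\,l,\,k}\gamma^\mu G^ls^{\mathrm{wt}(\gamma^\mu G^l)}Z^k\delta_{\mu,l,k}(x).
\end{equation}
In this sum $1\le k\le\mathrm{wt}(\gamma^\mu G^l)$, and $k$ is congruent to this weight modulo $3$. Each $\delta_{\mu,l,k}$ has bounded degree and bounded coefficients, and is $O(h)$ if $|\mu|\ge2$.

If $L$ is monodromy free, then $y^3$ times the operator \eqref{nf} satisfies the hypothesis of Lemma \ref{obs}. Let $O_K$ be the coefficient of $s^K$ in the resulting expression \eqref{obseq}. On $I$ we have $D\ge qr$, so the polynomials $y^3h\,\delta_{\mu,l,k}$ are moderate. By Lemma \ref{asy}, $O_K$ differs coefficientwise by $o(1)$ from the coefficient of $s^K$ in
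\[
\exp\sum_{\mu,l,k}\gamma^\mu G^ls^{\mathrm{wt}(\gamma^\mu G^l)}\,\Pi_I(k,y^3h\,\delta_{\mu,l,k}).
\]

The terms with $|\mu|\ge2$ tend to zero. In the terms with $|\mu|=1$, we make an error $O(h)$ if we compute $\delta_{\mu,l,k}$ as if $x$ and $Z$ commuted, and with the coefficients of $\Phi$ in place of \eqref{Pk}. The exponent then becomes
\[
r\int_0^1\frac{\mathcal E_1}{Z\partial_Z\mathcal E_0}\,dx,
\]
evaluated at the root of $\mathcal E_0=\bar P+Z^3$, where $\mathcal E_1$ is the part of \eqref{nf} linear in $\gamma$. For commuting variables this expression is unchanged if both $\mathcal E_i$ are multiplied by a unit, or if $Z$ is multiplied by a function of $x$. So it equals $\sum_XX\Omega_X$, and Lemma \ref{per} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

We need one property of the functions $\pi_k$. Let $G=1$ and $v=s^{-3}$. Then $\pi_k$ is a nonzero multiple of the Legendre function $Q_{\nu-1}(v)$, where $\nu=k/3$ \cite[Chapter 14]{DLMF}. Under continuation around $s=1$, it changes by a nonzero multiple $\ell_k$ of the Legendre function of the first kind, which is holomorphic there. The function $\ell_k$ satisfies
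\[
\frac d{dv}(1-v^2)\frac{d\ell_k}{dv}+\nu(\nu-1)\ell_k=0.
\]
For $k=1,2,4$ we have $\nu(\nu-1)=-\frac29,-\frac29,\frac49$. Therefore
\begin{equation}\label{ind}
\text{each of the sets $\{1,\ell_2\}$ and $\{1,\ell_1,\ell_4\}$ is linearly independent.}
\end{equation}

Suppose now that there are monodromy free operators with $r\to\infty$ and $\gamma\ne0$. Rescale $z$ so that
\[
\max\big(|\gamma_1|,|\gamma_2|^{1/2},|\gamma_4|^{1/4},|G|^{1/6}\big)=1,
\]
and let $(\gamma^*,G^*)$ be the limit. If $G^*\neq0$, a further fixed rescaling makes $G^*=1$. Below, $\pi_k$ is taken at $G=G^*$.

\emph{Case 1: $\gamma^*\ne0$.} Put $\Pi=\sum\gamma_k^*\pi_k$. By Proposition \ref{poly},
\begin{equation}\label{three}
\sum_{j=0}^2\omega^{-jr}\exp\Pi(\omega^js)=0.
\end{equation}
If $G^*=0$, the three exponents are distinct polynomials without constant term, which is impossible.

Let $G^*=1$. Continuation around $s=1$ adds $\Lambda_j=\sum_k\gamma_k^*\omega^{jk}\ell_k$ to the $j$-th exponent. Hence \eqref{three} remains true when its $j$-th term is multiplied by $e^{t\Lambda_j}$, for any integer $t$. None of the three terms vanishes. By the Vandermonde determinant, at each point near $s=1$ every value among the $e^{\Lambda_j}$ occurs at least twice. So all three are equal, and the differences of the $\Lambda_j$ are constant. Since $\sum_j\Lambda_j=0$, each $\Lambda_j$ is constant. Then $\gamma_2^*\ell_2$ and $\gamma_1^*\ell_1+\gamma_4^*\ell_4$ are constant, contrary to \eqref{ind}.

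\emph{Case 2: $\gamma^*=0$.} Then $G^*=1$. Call $k$ resonant if $k\equiv r\pmod 3$; otherwise $k\equiv-r$. Let $\tau>0$ be the maximum of $|\gamma_k|$ over resonant $k$ and of $|\gamma_k|^2$ over nonresonant $k$. Let $\hat\gamma_k$ be the limit of $\gamma_k/\tau$ or of $\gamma_k/\sqrt\tau$ respectively. Then $\hat\gamma\ne0$.

Every monomial of $O_K$ has weight congruent to $r$ modulo $3$. Up to a power of $G$, it is therefore a single resonant variable, or a product of two nonresonant variables, or else it is $o(\tau)$. Divide $O_K=0$ by $\tau$ and pass to the limit, for all $K$. We obtain
\[
\sum_{k\equiv r}\hat\gamma_k\pi_k+\frac12\Big(\sum_{k\equiv-r}\hat\gamma_k\pi_k\Big)^2=0.
\]
Continue this identity $t$ times around $s=1$. The coefficient of $t^2$ gives $\sum_{k\equiv-r}\hat\gamma_k\ell_k=0$. By \eqref{ind}, the nonresonant $\hat\gamma_k$ vanish. The identity then shows that the resonant ones vanish too, a contradiction. \qed

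\section{Operators of composite order}

\subsection{Congruent gaps}

For composite $n$, equation \eqref{sum} has polynomial solutions which are not polynomials in $s^n$. We therefore also use pairs of indices which are not consecutive.

\begin{prop}\label{comp}
Proposition \ref{prime} holds for every $n$, provided that the gaps are congruent to each other modulo $n$ and have bounded ratios.
\end{prop}

\begin{proof}
\emph{Crossing an index.} Let $g^{(i)},y_i,\varepsilon_i$ be the data attached to $I_i$ in Section 2.3. Note that $y_i\asymp M$. Put $\zeta=e^{\pi\sqrt{-1}/n}$, $\;t_i=\zeta^iM/s$ and $\lambda=(-M/s)^n$, so that $\lambda=\varepsilon_it_i^n$.

Fix $0\le a<b\le n-1$. Take a solution $\sum_{j\ge m_a} f_jz^j$ with $f_{m_a}\neq0$ and $f_{m_i}=0$ for $i>a$. Write
\[
f_j=t_i^j\,g^{(i)}(j)\,u_j\qquad(m_{i-1}\le j<m_i),
\]
normalized by $u_{m_a}=1$. On $I_i$ we obtain \eqref{rec}, with $y_i/t_i$ in place of $s$, except for the steps which jump over an index $m_i$.

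The reflection formula gives $g^{(i+1)}(w)=g^{(i)}(w)\sin(\pi(m_i-w)/n)/\pi$. So for $m_i<j<m_i+n$, the term $u_{j-n}$ acquires the factor
\[
\frac{\pi\zeta^{-j}}{\sin(\pi(m_i-j)/n)}=\frac{2\pi\sqrt{-1}\,\zeta^{m_i}}{\omega^{m_i}-\omega^j}.
\]
A step coming from $P_k$ which jumps over $m_i$ has coefficient $s^kO(M^{-k/n})$. Indeed, $P_k=O(M^{n-1})$ there, and the ratio of the weights $g$ is $O(M^{(n-1)(k/n-1)})$. Such steps do not contribute to the limit. Paths which land on an intermediate index do not contribute at all, since $u_{m_i}=0$.

Let $D_i$ be the operator which multiplies $s^j$ by $(\omega^{m_i}-\omega^j)^{-1}$ if $j\not\equiv m_i \pmod n$, and by $0$ otherwise. Define the polynomials
\[
\Pi_i(s)=\sum_ks^k\lim\,(y_i/M)^k\zeta^{-ik}\,\Pi_{I_i}(k,P_k).
\]
Applying Lemma \ref{asy} on each interval, we find that
\begin{equation}\label{chain}
e^{\Pi_b}D_{b-1}e^{\Pi_{b-1}}\cdots D_{a+1}e^{\Pi_{a+1}}s^{m_a}\quad\text{has no terms of degree}\equiv m_b\pmod n.
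\end{equation}

\emph{Linearization.} The operators $D_i$, and the projection onto a residue class, are polynomials in the rotation $s\mapsto\omega s$. So \eqref{chain} has the form
\[
\sum_Jc_J\exp\sum_i\Pi_i(\omega^{J_i}s)=0,
\]
where the constants $c_J$ do not depend on the $\Pi_i$. By linear independence, the $c_J$ sum to zero over each set of $J$ with a common exponent. Hence \eqref{chain} also holds for any other polynomials whose exponents coincide whenever the given ones do.

Fix $k$ with $n\nmid k$, and let $x_i$ be the coefficient of $s^k$ in $\Pi_i$. By the preceding paragraph, for any $\tau\in\mathbb C$ we may replace the $\Pi_i$ by $\tau x_is^k$. We may also replace them by $\tau\bar x_is^{k'}$, where $k'>0$ and $k'\equiv-k\pmod n$.

Let $\xi=\omega^{q_1}$. Then $\omega^{m_i}=\omega^{m_0}\xi^i$, and $\xi$ is a primitive $n$-th root of unity. Define $1\le h\le n-1$ by $k\equiv hq_1\pmod n$, and take $b=a+h$. The term of \eqref{chain} linear in $\tau$ gives
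\[
\sum_{v=0}^{h-1}C_v\,x_{a+1+v}=0,\qquad C_v=\prod_{u=1}^v(\xi^{a+u}-\xi^a)^{-1}\prod_{u=1}^{h-1-v}(\xi^{b-u}-\xi^b)^{-1},
\]
for $0\le a\le n-1-h$. We have
\[
\frac{C_{v+1}}{C_v}=-\xi^{v+1}\,\frac{1-\xi^{h-1-v}}{1-\xi^{v+1}}.
\]
By the Gaussian binomial theorem, $\sum_vC_vT^v=C_0\prod_{u=1}^{h-1}(1-\xi^uT)$. So the vector $x=(x_1,\dots,x_{n-1})$ satisfies a linear recurrence with constant coefficients. It is therefore a combination of the vectors $(\xi^{-ui})_i$ with $1\le u\le h-1$.

The same argument applies to $\bar x$, with $n-h$ in place of $h$. It shows that $x$ is a combination of the vectors $(\xi^{-ui})_i$ with $h+1\le u\le n-1$. These $n-2$ vectors are linearly independent, so $x=0$. Lemma \ref{inv} now gives $\|P_k\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcomp}]
Repeat the proofs of Theorems \ref{Trat} and \ref{Tell}, using Proposition \ref{comp} in place of Proposition \ref{prime}. In the elliptic or nodal case with $n\notin\{2,3,4,6\}$, Lemma \ref{tail} applies, the set $\mathcal K$ contains no multiple of $n$, and $|P'(m_i)|\asymp M^{n-1}$.
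\end{proof}

\subsection{The remaining cases}

\begin{rem}
Our proofs use compactness and give no explicit $N$. Theorem \ref{T3} shows that the classification of third order operators proposed in \cite[Conjecture 3.7]{ER} can fail for only finitely many values of the smaller gap. It does not establish the value $N=14$ predicted there.
\end{rem}

\begin{rem}
We have not proved \cite[Conjectures 2.9 and 2.11]{ER} for all $n$. In the elliptic case with $n\ge5$ prime, the case left open is that of large gaps violating \eqref{bal}. There the terms $P_n,P_{2n},\dots$ may dominate near a cluster of three or more indices, and we have no analogue of Lemma \ref{per}. For composite $n$, only the cases covered by Theorem \ref{Tcomp} are settled. In particular, the elliptic case remains open for $n=4$ and $n=6$.
\end{rem}

\end{document}
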